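\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}

\title{The order of the Ruelle L-function of a cusped hyperbolic threefold:
an elementary proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We continue the Ruelle L-function of a unitary character on a one-cusped
hyperbolic threefold to the whole plane and find its order at the origin. The
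proof uses no representation theory, and its orbital integrals are integrals
of explicit derivatives. If the character is nontrivial on the cusp, we obtain
Sugiyama's formula. If it is trivial on the cusp, his formula is incorrect as
stated, and we prove the correct one.
\end{abstract}

\section{Introduction}

The Iwasawa main conjecture identifies a power series built from ideal class
groups with a $p$-adic zeta function. Sugiyama (\cite{Su1}, \cite{Su2})
proposed a counterpart for hyperbolic threefolds, in which the two objects are
replaced by the Alexander invariant and the Ruelle L-function. Its analytic
content is a formula for the order of the L-function at the origin. That
formula is the subject of this note.

Throughout, $X=\Gamma\backslash\HH$ is a hyperbolic threefold of finite volume
with a single cusp, $\Gamma\subset PSL_2(\C)$ is torsion free, and $\rho$ is a
unitary character of $\Gamma$. We write
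\[
 \HH=\{(w,y)\mid w\in\C,\ y>0\},\qquad ds^2=\frac{|dw|^2+dy^2}{y^2},
\]
and place the cusp at $\infty$, so that its group $\Gamma_\infty$ is a lattice
in $\C$. Put $h^j(\rho)=\dim H^j(X,\rho)$. For ${\rm Re}\,z$ large, {\it the
Ruelle L-function} is the product
\[
 R_\rho(z)=\prod_{\gamma}\bigl(1-\rho(\gamma)e^{-zl(\gamma)}\bigr)
\]
over the primitive loxodromic conjugacy classes, where $l(\gamma)$ is the
length.

When $\rho|_{\Gamma_\infty}$ is trivial we need one more invariant. For $s>1$
the Eisenstein series
\[
 E(x,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
 \rho(\gamma)^{-1}y(\gamma x)^{1+s}
\]
has constant term $y^{1+s}+C_\rho(s)y^{1-s}$. The scattering coefficient
$C_\rho$ is meromorphic on $\C$ (Lemma \ref{scat} reproves this), and we set
\[
 \nu(\rho)=\ord_{s=1}C_\rho(s).
\]

\begin{thm}\label{main}
$R_\rho(z)$ extends to a meromorphic function on $\C$.
\begin{enumerate}
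\item If $\rho|_{\Gamma_\infty}$ is nontrivial, then
\[
 \ord_{z=0}R_\rho(z)=-2h^1(\rho).
\]
\item If $\rho|_{\Gamma_\infty}$ is trivial, then
\[
 \ord_{z=0}R_\rho(z)=4h^0(\rho)-2h^1(\rho)+1+\nu(\rho).
\]
Here $\nu(\rho)=-1$ if $\rho$ is trivial, and $\nu(\rho)\geq0$ otherwise.
\end{enumerate}
\end{thm}

The first formula is that of \cite[Theorem 1.1]{Su2}. In the second case that
theorem gives $2(2h^0(\rho)-h^1(\rho)+1)$. {\it This assertion is false in
general, so we do not prove it as stated.} By Theorem \ref{main} it holds
exactly when $\nu(\rho)=1$, and it fails on every $X$ for the trivial
character. For instance, the untwisted L-function of a hyperbolic knot
complement has order $2$, not $4$. Remark \ref{near} gives counterexamples
with $\rho$ nontrivial, and Remark \ref{errors} points out two errors in the
computation of \cite{Su2}. Theorem \ref{main} covers every pair $(X,\rho)$
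considered there.

The comparison with the Alexander invariant changes accordingly. Let $X_\infty$
be an infinite cyclic covering of $X$ such that $H_\cdot(X_\infty,\C)$ and
$H_\cdot(X_\infty,\rho)$ are finite dimensional. Let $g$ generate its deck
group, and put
$A^*_\rho(t)=\prod_j\det[t-g\,|\,H^j(X_\infty,\rho)]^{(-1)^j}$. Suppose that
$H^0(X_\infty,\rho)=0$, so that $h^0(\rho)=0$. Then \cite[Theorem 3.3]{Su1}
says that $\ord_{t=1}A^*_\rho\leq-h^1(\rho)$, with equality if $g$ is
semisimple on $H^1(X_\infty,\rho)$. Hence Theorem \ref{main} gives the
following.

\begin{cor}
Under these assumptions,
\[
 \ord_{z=0}R_\rho(z)\geq 2\ord_{t=1}A^*_\rho(t)+
 \begin{cases}
 0&\text{if $\rho|_{\Gamma_\infty}$ is nontrivial,}\\
 1+\nu(\rho)&\text{if $\rho|_{\Gamma_\infty}$ is trivial.}
 \end{cases}
\]
Equality holds if $g$ is semisimple on $H^1(X_\infty,\rho)$.
\end{cor}

For closed manifolds the order was found by Fried (\cite{Fried}). Manifolds
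with cusps were treated in all odd dimensions by Park (\cite{Park}) and by Gon
and Park (\cite{GP}); see also \cite{Su3} and \cite{Pfaff}. As we recall it,
the formula of \cite{Park} and \cite{GP} already contains a scattering term and
a cusp term, as ours does. We have not compared the normalizations, and we
claim novelty only for the proof.

These works factor $R_\rho$ into Selberg zeta functions and apply the Selberg
trace formula on differential forms. That route needs Plancherel measures and
Epstein L-functions. If $\rho$ is trivial on the cusp, it also needs the
Fourier transform of weighted orbital integrals and the continuation of vector
valued Eisenstein series. The proof in \cite{Su2} uses, in addition, Zucker's
theorem on $L^2$-cohomology.

We use none of these. Regarding a $1$-form as a function with values in
$\R^{3,1}$, we find one combination of resolvents whose kernel is an explicit
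derivative ($\S3$). Its hyperbolic terms are the terms of $R'_\rho/R_\rho$
themselves, and its unipotent term is a Riemann sum ($\S4$). The continuous
spectrum is split off by a perturbation of finite rank ($\S2$ and $\S5$). If
$\rho|_{\Gamma_\infty}$ is nontrivial, this last step is not needed.

Several of the devices are borrowed. Trace formulas for the resolvent on $\HH$
are classical (\cite{EGM}). Laplacians twisted by nonunitary flat bundles, of
which $\R^{3,1}$ is an example, were used in trace formulas by M\"uller
(\cite{Muller}). The ambient description of vector fields is familiar in
physics. Cutting off the constant term is due to Lax and Phillips (\cite{LP})
and Colin de Verdi\`ere (\cite{CdV}). Lemma \ref{krein} is a form of Krein's
resolvent formula, and Lemma \ref{HS} follows the estimate of Gelfand and
Piatetski-Shapiro for cusp forms.

\section{Cutting the cusp and the Hodge theory}

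Put $T=\Gamma_\infty\backslash\C$, with area $|T|$, and $u=\log y$. After a
dilation we may assume that $T\times\{y>1/2\}$ embeds in $X$. For $A\geq1$ let
$X_A$ be the complement of $T\times\{y>A\}$, and $\chi_A$ its characteristic
function. Set $\kappa=1$ if $\rho|_{\Gamma_\infty}$ is trivial and $\kappa=0$
otherwise.

Let $\cL^j$ be the space of $j$-forms on $\HH$ with
$\gamma^*\omega=\rho(\gamma)\omega$ which are square integrable on $X$. Let
$d=d_j:\cL^j\to\cL^{j+1}$ have its maximal domain. Since $X$ is complete,
$\Delta=dd^*+d^*d$ is the unique selfadjoint extension of the Hodge Laplacian.
Only the degrees $j=0,1$ will be used.

Let $\cT^j\simeq H^j(T,\rho)$ be the space of constant twisted $j$-forms on $T$,
with the inner product of $L^2(T)$. Thus $\dim\cT^0=\kappa$ and
$\dim\cT^1=2\kappa$. On the cusp, the {\it constant term} $\bar\omega$ of a form
is its average over $T$ if $\kappa=1$, and is $0$ if $\kappa=0$. We have
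\[
 \bar\omega=a(u)+du\wedge c(u),\qquad d\bar\omega=du\wedge a'(u),
\]
with $a(u)\in\cT^j$ and $c(u)\in\cT^{j-1}$. The operator
$\Pi\omega=\omega-1_{u>0}\,\bar\omega$ is an orthogonal projection of $\cL^j$.
We denote its image by $\cL^j_\inn$ and its kernel by $\cL^j_\out$.

We enlarge the domain of $d$ by allowing $a$ to jump at $u=0$. Namely,
$\omega\in\cL^j$ lies in $\dom\hat d$ if its differential as a distribution is
\[
 \hat d\omega+\delta_0(u)\,du\wedge J\omega,\qquad
 \hat d\omega\in\cL^{j+1},\quad J\omega\in\cT^j.
\]
Then $a$ is of class $H^1$ on each side of $0$, and $J\omega=a(+0)-a(-0)$. So
$J$ is surjective and bounded in the graph norm, $\hat d$ is closed, and $d$ is
the restriction of $\hat d$ to $\ker J$. Moreover $\hat d^2=0$, and $\hat d$
commutes with $\Pi$. Therefore $\hat d$ and its Laplacian split:
\[
 \hat d=d_\inn\oplus d_\out,\qquad \hat\Delta=\Delta_\inn\oplus\Delta_\out.
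\]
For $\omega\in\dom d_\inn$ we put $b\omega=a(-0)$. If $\kappa=0$, then $\Pi=1$
and $d_\inn=d$, and the next lemma is empty.

For $\lambda>0$ give $\dom\hat d_j$ the inner product
$\langle\omega,\eta\rangle_\lambda
=\langle\hat d\omega,\hat d\eta\rangle+\lambda\langle\omega,\eta\rangle$.
Let $V_\lambda$ be the adjoint of $J$ for this product, and put
$Q_j(\lambda)=JV_\lambda$. This is a positive definite operator on $\cT^j$.

\begin{lm}\label{krein}
Put $q_j(\lambda)=\frac{d}{d\lambda}\log\det Q_j(\lambda)$. The following
differences have finite rank, and
\begin{align*}
 \Tr[(d_j^*d_j+\lambda)^{-1}-(\hat d_j^*\hat d_j+\lambda)^{-1}]&=q_j(\lambda),\\
 \Tr[(d_jd_j^*+\lambda)^{-1}-(\hat d_j\hat d_j^*+\lambda)^{-1}]
 &=q_j(\lambda)+\lambda^{-1}\dim\cT^j.
\end{align*}
\end{lm}

\begin{proof}
The orthogonal projection $P$ of $\cL^j\oplus\cL^{j+1}$ onto the graph
$\{(\sqrt\lambda\,\omega,d\omega)\}$ has diagonal blocks
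$\lambda(d^*d+\lambda)^{-1}$ and $1-\lambda(dd^*+\lambda)^{-1}$. Define $\hat P$
in the same way from $\hat d$. The image of $V_\lambda$ is the orthogonal
complement of $\ker J$. So $\hat P-P=WQ_j^{-1}W^*$, where
$W=(\sqrt\lambda\,V_\lambda,\hat dV_\lambda)$.

This projection has trace $\dim\cT^j$, and its first diagonal block has trace
$\lambda\Tr[Q_j^{-1}V_\lambda^*V_\lambda]$. Here $V_\lambda^*$ is the adjoint
for the product of $\cL^j$. Subtracting
$\langle V_\lambda\,\cdot,V_\mu\,\cdot\rangle_\lambda$ from
$\langle V_\lambda\,\cdot,V_\mu\,\cdot\rangle_\mu$ gives
$Q_j(\lambda)-Q_j(\mu)=(\mu-\lambda)V_\mu^*V_\lambda$. Hence
$Q_j'=-V_\lambda^*V_\lambda$, and both formulas follow.
\end{proof}

\begin{lm}\label{HS}
In degrees $0$ and $1$, the operators $\chi_A(\Delta+1)^{-1}$ and
$(\Delta_\inn+1)^{-1}$ are Hilbert--Schmidt.
\end{lm}

\begin{proof}
An operator $K$ is Hilbert--Schmidt if $|K\eta(x)|\leq k(x)\|\eta\|$ for a
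square integrable function $k$. Let $\omega=(\Delta+1)^{-1}\eta$ with
$\|\eta\|\leq1$. The interior elliptic estimate and the Sobolev embedding
$H^2\subset C^{1/2}$ bound $\omega$ on $X_A$. This proves the first claim.

Now let $x\in\HH$ have large height $y$. The unit ball about $x$ maps to $X$
with multiplicity $O(y^2)$, so $\omega$ and $\Delta\omega$ have $L^2$-norm $O(y)$
on it. Take components in the frame $({\rm Re}\,dw,{\rm Im}\,dw,dy)/y$, which is
invariant under translations and dilations. The same estimates show that the
components of $\omega$ have $C^{1/2}$-norm $O(y)$ near $x$.

Translation by a bounded $w$ moves $x$ a distance $O(1/y)$, so it changes these
components by $O(y^{1/2})$. If $\kappa=1$, average over $w$ in a period
parallelogram. If $\kappa=0$, take $w\in\Gamma_\infty$ with $\rho(w)\neq1$. In
both cases $|\Pi\omega(x)|=O(y^{1/2})$. As
$\int_1^\infty y\cdot y^{-3}dy<\infty$, the operator $\Pi(\Delta+1)^{-1}$ is
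Hilbert--Schmidt.

In degree $1$ we have
$(\Delta+1)^{-1}=(dd^*+1)^{-1}+(d^*d+1)^{-1}-1$, and likewise for $\hat\Delta$.
So in both degrees Lemma \ref{krein} shows that $\Pi(\hat\Delta+1)^{-1}$ differs
from $\Pi(\Delta+1)^{-1}$ by an operator of finite rank.
\end{proof}

In particular $\Delta_\inn$ has discrete spectrum. Let $\Sigma_0$ be its
spectrum on $\cL^0_\inn$, and $\Sigma_1$ its spectrum on
$\cL^1_\inn\cap\ker d_\inn^*$, both with multiplicities. The remaining
eigenforms of degree $1$ are exact, and their eigenvalues are the nonzero
members of $\Sigma_0$. By Lemma \ref{HS},
$\sum_{\mu\in\Sigma_j}(1+\mu)^{-2}<\infty$.

\begin{lm}\label{hodge}
For $j=0,1$, the kernel of $\Delta_\inn$ on $\cL^j_\inn$ is isomorphic to
$H^j(X,\rho)$, in such a way that $b$ becomes the restriction to $H^j(T,\rho)$.
\end{lm}

\begin{proof}
As the spectrum is discrete, the kernel is the cohomology of $d_\inn$. Put
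$e\omega=\omega+1_{u>0}\,b\omega$. This form has no jump, so
$d(e\omega)=d_\inn\omega=e(d_\inn\omega)$. Thus $e$ induces a map to
$H^j(X,\rho)$, and the restriction of $[e\omega]$ to $T$ is $b\omega$.

Every class in $H^j(X,\rho)$ has a smooth representative $\alpha$ which equals
an element of $\cT^j$ on the cusp. Then $\alpha=e\Pi\alpha$, so the map is
surjective. It is clearly injective for $j=0$.

Let $j=1$ and $e\omega=df$, with $f$ locally of class $H^1$. For $u>0$ we have
$b\omega=d\bar f$. The left side is tangential and the right side is a multiple
of $du$, so both vanish. Hence $\omega=df$, and $\bar f$ is constant for $u>0$.
The Poincar\'e inequality on the tori $T\times\{y\}$ shows that $f-\bar f$ is
square integrable on the cusp. (For $\kappa=0$ this inequality holds because
$\rho$ has no parallel section on $T$.) Therefore $\Pi f\in\dom d_\inn$ and
$\omega=d_\inn\Pi f$.
\end{proof}

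\section{The resolvent kernel}

From now until the final continuation, $z$ is a large real number. Put
\[
 G_\pm=(\Delta+z^2\pm2z)^{-1},\qquad
 B_z=(\Delta+z^2)^{-1}(1-4dd^*G_+G_-)\ \text{ on }\cL^1.
\]
Partial fractions, applied on $\ker d^*$ and on its orthogonal complement, give
\begin{equation}\label{pf}
 2zB_z=\frac{2z}{d^*d+z^2}+\frac{z-2}{dd^*+z^2-2z}+\frac{z+2}{dd^*+z^2+2z}
 -\frac2z .
\end{equation}

Realize $\HH$ as a sheet of $\langle x,x\rangle=-1$ in $\R^{3,1}$, on which
$\Gamma$ acts linearly. Let $\pi_x$ be the orthogonal projection onto the tangent
space $x^\perp$. We identify $1$-forms with vector fields, and write
\[
 g_s(x,x')=g_s(r)=\frac{e^{-sr}}{4\pi\sinh r},\qquad r={\rm dist}(x,x'),
\]
for the fundamental solution of $\Delta+s^2-1$ on functions on $\HH$.

\begin{lm}\label{kernel}
The kernels of $G_\pm$ on $\cL^0$ and of $B_z$ on $\cL^1$ are respectively
\[
 \sum_{\gamma\in\Gamma}\rho(\gamma)g_{z\pm1}(x,\gamma x')
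 \qquad\text{and}\qquad
 \sum_{\gamma\in\Gamma}\rho(\gamma)g_z(x,\gamma x')\,\pi_x\gamma|_{x'^\perp}.
\]
\end{lm}

\begin{proof}
Let $U$ be a smooth function on $\HH$ and $U_1=(\Delta+s^2-1)U$. Suppose that
the integral of $|U|+|U_1|$ over the ball of radius $R$ about a fixed point is
$O(e^{cR})$, with $c<s$. Then
\begin{equation}\label{green}
 U(x)=\int_{\HH}g_s(x,x')U_1(x')\,dx'.
\end{equation}
To see this, cut off $g_s$ between the radii $R$ and $R+1$, apply Green's
formula, and let $R\to\infty$. Such a ball contains $O(e^{4R})$ points of any
$\Gamma$-orbit. So elements of $\cL^j$ have this growth with $c$ independent of
$z$, and the kernel of $G_\pm$ follows by unfolding (\ref{green}).

Next write a function $U:\HH\to\R^{3,1}\otimes\C$ as $U=fx+v$ with $v$ tangent,
and denote it by $(f,v)$. By the Gauss formula its derivative along a tangent
vector $\xi$ is
\[
 (\xi f+\langle\xi,v\rangle,\ \nabla_\xi v+f\xi).
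\]
Differentiate twice along a geodesic orthonormal frame, and use the
Weitzenb\"ock formula $\nabla^*\nabla=\Delta+2$. We find that the scalar
Laplacian, acting on each coordinate of $U$, satisfies
\[
 (\Delta+z^2-1)U=\bigl((\Delta+z^2-4)f+2d^*v,\ (\Delta+z^2)v-2df\bigr).
\]

Let $\alpha\in\cL^1$ be smooth with compact support in $X$, and take
$v=B_z\alpha$ and $f=-2G_+G_-d^*\alpha$. Since
$d^*v=(\Delta+z^2-4)G_+G_-d^*\alpha$, the right hand side is $(0,\alpha)$. At
distance $R$ from the fixed point the coordinates of $U$ are
$O(e^R(|f|+|v|))$, so (\ref{green}) applies to them. It gives
$v(x)=\pi_x\int g_z(x,x')\alpha(x')dx'$. Now unfold, using
$\alpha(\gamma x')=\rho(\gamma)\gamma\alpha(x')$.
\end{proof}

The operator which produces the Ruelle L-function is
\[
 F_z=\bigl[(3z-4)G_-+(3z+4)G_+\bigr]\oplus\bigl[-2zB_z\bigr]
 \quad\text{on }\cL^0\oplus\cL^1.
\]
Let $\tau(\gamma)$ be the trace of $\gamma$ on $\R^{3,1}$, and
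$r={\rm dist}(x,\gamma x)$. The component of $\gamma x$ along $x$ is $\cosh r$,
so $\pi_x\gamma|_{x^\perp}$ has trace $\tau(\gamma)-\cosh r$. Thus $\gamma$
contributes to the fibre trace of the kernel of $F_z$ on the diagonal
$\rho(\gamma)$ times
\[
 \Phi_z(\gamma,r)=(3z-4)g_{z-1}+(3z+4)g_{z+1}-2z(\tau(\gamma)-\cosh r)g_z .
\]
This equals $(8z\cosh r-8\sinh r-2z\tau(\gamma))\,g_z(r)$, which gives the key
identity
\begin{equation}\label{key}
 \Phi_z(\gamma,r)\sinh r=-\frac1{2\pi}\frac{d}{dr}
 \Bigl[e^{-zr}\bigl(4\cosh r-\tau(\gamma)\bigr)\Bigr].
\end{equation}

To obtain a trace, fix a large $z_0$ and put $N_z=F_z-(z/z_0)F_{z_0}$. The
leading term of $F_z$ is $6z(\Delta+1)^{-1}\oplus(-2z)(\Delta+1)^{-1}$, and it
cancels in $N_z$. So $N_z=(\Delta+1)^{-1}K(\Delta+1)^{-1}$ with $K$ bounded, and
$\chi_AN_z\chi_A$ is of trace class by Lemma \ref{HS}. The singularities $1/r$
cancel as well, so the kernel of $N_z$ is continuous. The trace is therefore the
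integral over the diagonal:
\begin{equation}\label{trace}
 \Tr[\chi_AN_z\chi_A]=\int_{X_A}\sum_{\gamma\in\Gamma}\rho(\gamma)
 \Bigl(\Phi_z-\frac z{z_0}\Phi_{z_0}\Bigr)(\gamma,{\rm dist}(x,\gamma x))\,dx.
\end{equation}
For $\gamma=1$ the value is the limit as $r\to0$. We will compute
\[
 \Theta(z)=\lim_{A\to\infty}\Tr[\chi_AN_z\chi_A]
\]
in two ways. The sign $\equiv$ means equality up to a constant multiple of $z$.
It allows us to omit the terms coming from $z_0$.

\section{Identity, hyperbolic and unipotent terms}

\begin{prop}\label{geom}
The limit $\Theta(z)$ exists, and
\[
 \Theta(z)\equiv-\frac2\pi\vol(X)+\frac{R'_\rho}{R_\rho}(z)+\frac{2\kappa}{z^2-1}.
\]
\end{prop}

\begin{proof}
We divide the sum in (\ref{trace}) into three parts.

\medskip\noindent{\bf The identity term.}
If $\gamma$ is the identity or is unipotent, then $\tau(\gamma)=4$ and
\[
 \Phi_z(\gamma,r)=\frac2\pi e^{-zr}\Bigl(z\tanh\frac r2-1\Bigr).
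\]
Putting $r=0$, we see that the identity contributes $-\frac2\pi\vol(X)$.

\medskip\noindent{\bf The hyperbolic terms.}
Let $\gamma$ be loxodromic with length $l$ and rotation angle $\theta$, so that
$\tau(\gamma)=2\cosh l+2\cos\theta$. Its centralizer is generated by a primitive
element $\gamma_0$, of length $l_0$. At distance $t$ from the axis,
\[
 \cosh r=\cosh l+(\cosh l-\cos\theta)\sinh^2t.
\]
The volume element of $\langle\gamma_0\rangle\backslash\HH$ is
$2\pi l_0\sinh t\cosh t\,dt$. So (\ref{key}) gives
\[
 \int_{\langle\gamma_0\rangle\backslash\HH}\Phi_z\,dx
 =\frac{\pi l_0}{\cosh l-\cos\theta}\int_l^\infty\Phi_z\sinh r\,dr=l_0e^{-zl}.
\]
We have $|\Phi_z|\sinh r=O(e^{(1-z)r})$ uniformly in $\gamma$, and the number of
closed geodesics of length at most $l$ grows at most exponentially. Hence the sum
of these integrals converges with $|\Phi_z|$ in place of $\Phi_z$, and we may
unfold and let $A\to\infty$. The result is
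\[
 \sum_{\gamma_0}\sum_{n\geq1}l_0\,\rho(\gamma_0)^ne^{-znl_0}
 =\frac{R'_\rho}{R_\rho}(z).
\]

\medskip\noindent{\bf The unipotent terms.}
A unipotent element other than $1$ is uniquely of the form $\sigma^{-1}w\sigma$,
with $\sigma\in\Gamma_\infty\backslash\Gamma$ and $0\neq w\in\Gamma_\infty$. For
the translation $w$ we have $r=r(w/y)$, where $\cosh r(\xi)=1+|\xi|^2/2$. So we
must integrate $\sum_{w\neq0}\rho(w)\Phi_z(w,r(w/y))$ over the inverse image of
$X_A$ in $\Gamma_\infty\backslash\HH$.

This inverse image is $\{y\leq A\}$, minus a subset of $\{y\leq1\}$ which
decreases to the empty set as $A\to\infty$. Since $e^{-r}\leq y^2/|w|^2$, the sum
is $O(y^{2z})$ for $y\leq1$, and that subset is negligible in the limit. By
$\sinh r\,dr=-|w|^2y^{-3}dy$ and (\ref{key}),
\[
 |T|\int_0^A\Phi_z\,\frac{dy}{y^3}
 =\frac{|T|}{|w|^2}\int_{r(w/A)}^\infty\Phi_z\sinh r\,dr
 =\frac{|T|}{\pi A^2}\,e^{-zr(w/A)}.
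\]
The unipotent contribution is thus the limit of the Riemann sum
\[
 \frac1\pi\cdot\frac{|T|}{A^2}\sum_{w\neq0}\rho(w)e^{-zr(w/A)}.
\]
If $\kappa=1$, the limit is
\[
 \frac1\pi\int_\C e^{-zr(\xi)}d\xi=2\int_0^\infty e^{-zr}\sinh r\,dr=\frac2{z^2-1}.
\]
If $\kappa=0$, choose $w_0\in\Gamma_\infty$ with $\rho(w_0)\neq1$. Replacing $w$
by $w+w_0$ shows that the sum equals $\rho(w_0)$ times itself, up to $o(1)$. So
the limit is $0$.
\end{proof}

\section{Discrete and scattering terms}

Replace $d$ by $\hat d$ in the definitions of $F_z$ and $N_z$. This gives
operators $\hat F_z$ and $\hat N_z=N_{z,\inn}\oplus N_{z,\out}$, and (\ref{pf})
remains valid. By Lemma \ref{HS}, $N_{z,\inn}$ is of trace class. By Lemma
\ref{krein}, $N_z-\hat N_z$ has finite rank. Since $\chi_A$ commutes with $\Pi$
and tends strongly to $1$,
\begin{equation}\label{three}
 \Theta(z)=\Tr N_{z,\inn}+\lim_{A\to\infty}\Tr[\chi_AN_{z,\out}\chi_A]
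 +\Tr[N_z-\hat N_z].
\end{equation}

\medskip\noindent{\bf The discrete term.}
We add the eigenvalues, using (\ref{pf}). A nonzero $\mu\in\Sigma_0$ occurs both
on functions and on exact $1$-forms. For $\mu=0$ the exact form is missing; it
would have contributed $-2/z$. By Lemma \ref{hodge}, $0$ has multiplicity
$h^j(\rho)$ in $\Sigma_j$. Hence $\Tr N_{z,\inn}\equiv S(z)$, where
\begin{align*}
 S(z)=\frac{2h^0(\rho)}z
 &+\sum_{\mu\in\Sigma_0}\Bigl(\frac{2z-2}{\mu+z^2-2z}+\frac{2z+2}{\mu+z^2+2z}
   -\frac{4z}{\mu+1}\Bigr)\\
 &-\sum_{\mu\in\Sigma_1}\Bigl(\frac{2z}{\mu+z^2}-\frac{2z}{\mu+1}\Bigr).
\end{align*}
For large $\mu$ the summands are $O(\mu^{-2})$, locally uniformly in $z\in\C$.
Apart from its linear term, each summand is the logarithmic derivative of a
polynomial. This proves the following.

\begin{prop}\label{disc}
$S(z)$ is meromorphic on $\C$, its poles are simple with integral residues, and
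${\rm Res}_{z=0}S(z)=4h^0(\rho)-2h^1(\rho)$.
\end{prop}

If $\kappa=0$ the other two terms of (\ref{three}) vanish. {\it In the rest of
this section we assume $\kappa=1$.}

\medskip\noindent{\bf The terms from the half line.}
Write elements of $\cL^0_\out$ as $e^u\phi(u)$, and elements of $\cL^1_\out$ as
$e^u\psi(u)du+a(u)$. The norms are then those of $\phi,\psi,a$ in
$L^2((0,\infty),du)$, and $d_\out$ acts by $\phi\mapsto\psi=\phi'+\phi$ and
$a\mapsto du\wedge a'$, with no boundary condition. So $\Delta_\out$ is the sum of
three operators:
\[
\begin{array}{llll}
 1-\partial_u^2&\text{on }\phi,&\phi'(0)+\phi(0)=0,&\varepsilon=(s+1)/(s-1),\\
 1-\partial_u^2&\text{on }\psi,&\psi(0)=0,&\varepsilon=-1,\\
 -\partial_u^2&\text{on }a\in\cT^1,&a'(0)=0,&\varepsilon=1.
\end{array}
\]
With these boundary conditions, the Green function of $s^2-\partial_u^2$ on the
diagonal is
\begin{equation}\label{half}
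 (1+\varepsilon e^{-2su})/2s .
\end{equation}

By (\ref{pf}), in $\hat F_z$ the first Green function occurs at $s=z\pm1$ with
coefficient $3z\pm4$. The second occurs at $s=z\pm1$ with coefficient $-(z\pm2)$.
The third occurs twice at $s=z$ with coefficient $-2z$. The terms $1/2s$ add up to
$1+1-2=0$, and each remaining term integrates to $\varepsilon/4s^2$. So the second
term of (\ref{three}) is, in the sense of $\equiv$,
\begin{equation}\label{outer}
 \frac{(3z-4)\frac z{z-2}+z-2}{4(z-1)^2}
 +\frac{(3z+4)\frac{z+2}z+z+2}{4(z+1)^2}-\frac1z
 =\frac1{z-2}+\frac1z-\frac1{z+1}.
\end{equation}

\medskip\noindent{\bf The scattering terms.}
By Lemma \ref{krein} and (\ref{pf}),
\begin{equation}\label{finite}
 \Tr[F_z-\hat F_z]=(2z-2)q_0(z^2-2z)+(2z+2)q_0(z^2+2z)-2zq_1(z^2)-\frac2z .
\end{equation}
Since $\dom\hat d=\dom d_\inn\oplus\dom d_\out$, the operator $Q_j$ is the sum of
an inner and an outer part. The outer part is the Green function (\ref{half}) at
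$u=0$. Therefore
\begin{equation}\label{Q}
 Q_0(s^2-1)=M_0(s^2-1)+\frac1{s-1},\qquad Q_1(s^2)=M_1(s^2)+\frac1s,
\end{equation}
where $M_j(\lambda)=bb^*$, the adjoint being taken for
$\langle\ ,\ \rangle_\lambda$.

We expand in an orthonormal eigenbasis $\{e_\mu\}$ of $\Delta_\inn$. As $b$
vanishes on exact forms, we get
\[
 M_j(\lambda)=\sum_{\mu\in\Sigma_j}
 \frac{\langle\,\cdot\,,be_\mu\rangle\,be_\mu}{\mu+\lambda}.
\]
This series of nonnegative operators converges for $\lambda>0$. Hence it defines a
meromorphic function on $\C$, and
\[
 M_j(\lambda)=P_j/\lambda+O(1)\qquad(\lambda\to0),\qquad P_j\geq0.
\]

By Lemma \ref{hodge}, the image of $P_j$ is the image of
$H^j(X,\rho)\to H^j(T,\rho)$. So the number $P_0$ is positive exactly when $\rho$
is trivial. By Poincar\'e--Lefschetz duality for $X_1$, the image of
$H^1(X,\rho)$ is its own annihilator for the nondegenerate sesquilinear
intersection form on $H^1(T,\rho)\simeq\C^2$. So $P_1$ has rank one.

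We put
\[
 D_0(s)=1+(s-1)M_0(s^2-1),\qquad D_1(s)=\det(1+sM_1(s^2)).
\]
These are meromorphic on $\C$ and positive for $s>1$. Adding (\ref{outer}) and
(\ref{finite}) and using (\ref{Q}), we obtain the following.

\begin{prop}\label{spec}
\[
 \Theta(z)\equiv S(z)+\frac d{dz}\log\frac{D_0(z-1)D_0(z+1)}{(z+1)D_1(z)}.
\]
\end{prop}

\begin{lm}\label{scat}
We have $C_\rho(s)=-D_0(-s)/D_0(s)$, and
\[
 \ord_{s=1}D_0=0,\qquad \ord_{s=-1}D_0=\nu(\rho),\qquad \ord_{s=0}D_1=-1.
\]
Moreover $\nu(\rho)=-1$ if $\rho$ is trivial, and $\nu(\rho)\geq0$ otherwise.
\end{lm}

\begin{proof}
Let $s>1$ and $\lambda=s^2-1$. The series $E=E(\cdot,s)$ satisfies
$(\Delta+\lambda)E=0$, and $E-\bar E$ decays rapidly in the cusp together with its
derivatives (\cite{EGM}). Write
$\bar E=f(u)=e^{(1+s)u}+C_\rho(s)e^{(1-s)u}$. Green's formula gives
\[
 \langle\Pi E,v\rangle_\lambda=\langle f'(0),bv\rangle\qquad(v\in\dom d_\inn).
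\]
That is, $\Pi E=b^*f'(0)$. Applying $b$ we get $f(0)=M_0(\lambda)f'(0)$, and
solving for $C_\rho(s)$ gives the first formula.

Next, $D_0(1)=1+P_0/2>0$, so $\ord_{s=-1}D_0=\ord_{s=1}C_\rho=\nu(\rho)$. Near
$s=-1$ we have $D_0(s)=P_0/(s+1)+O(1)$, which gives the assertions on $\nu(\rho)$.
Finally, in a basis where $P_1={\rm diag}(p,0)$ with $p>0$,
\[
 1+sM_1(s^2)={\rm diag}(1+p/s,\,1)+O(s).
\]
Hence $D_1(s)=p/s+O(1)$.
\end{proof}

\section{Proof of the theorem}

We compare Proposition \ref{geom} with (\ref{three}) if $\kappa=0$, and with
Proposition \ref{spec} if $\kappa=1$. Since
$\frac2{z^2-1}=\frac1{z-1}-\frac1{z+1}$, there is a constant $c$ such that, for
large real $z$,
\[
 \frac{R'_\rho}{R_\rho}(z)=\frac2\pi\vol(X)+cz+S(z)
 +\kappa\,\frac d{dz}\log\frac{D_0(z-1)D_0(z+1)}{(z-1)D_1(z)}.
\]
The last term is omitted when $\kappa=0$. By Proposition \ref{disc}, the right hand
side is meromorphic on $\C$ with simple poles and integral residues. Hence
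$R_\rho$ extends meromorphically to $\C$, and its order at $0$ is the residue
there.

If $\kappa=0$, then $h^0(\rho)=0$ and the residue is $-2h^1(\rho)$. If $\kappa=1$,
Lemma \ref{scat} shows that it is $4h^0(\rho)-2h^1(\rho)+\nu(\rho)+1$, and also
gives the last sentence of Theorem \ref{main}. \hfill$\Box$

\begin{remark}\label{near}
{\rm Suppose $\dim H^1(X,\C)\geq2$. Then there is a real closed $1$-form $\eta$
which is supported in $X_1$ and is not exact. For small $t\neq0$ the character
$\rho_t(\gamma)=\exp(it\int_\gamma\eta)$ is nontrivial, but it is trivial on
$\Gamma_\infty$. Testing with $v=\Pi\exp(it\int\eta)$, we find
\[
 M_0(0)\geq\frac{\|bv\|^2}{\|d_\inn v\|^2}=\frac{|T|}{t^2\|\eta\|^2}>\frac12 .
\]
So $D_0(-1)=1-2M_0(0)\neq0$ and $\nu(\rho_t)=0$. The order is $1-2h^1(\rho_t)$,
which is odd, whereas the formula of \cite{Su2} always gives an even number.}
\end{remark}

\begin{remark}\label{errors}
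{\rm The following two steps of \cite{Su2} are incorrect. Both are used only when
$\rho|_{\Gamma_\infty}$ is trivial.
\begin{enumerate}
\item Lemma 7.1(1) there lacks a factor ${\rm sgn}({\rm Im}\,\alpha)$. For $z=1$
and $\alpha=-i$ the integral is $-\pi i/2$, not $\pi i/2$. As a result, the two
terms attached to a real pole of the scattering coefficient cancel instead of
adding, and the scattering term is wrongly found to be regular on the real axis.
\item Before Proposition 7.3 there, the limit $w\to0$ is taken under an integral of
the sum $\psi(w+i\lambda)+\psi(w-i\lambda)$ of digamma functions. This sum contains
$-2w/(w^2+\lambda^2)$, which tends to $-2\pi\delta_0$ and not to $0$. A term $1/z$
is lost.
\end{enumerate}}
\end{remark}

\begin{thebibliography}{99}
\bibitem{CdV} Y. Colin de Verdi\`ere, Pseudo-laplaciens II, Ann. Inst. Fourier 33
(1983), 87--113.
\bibitem{EGM} J. Elstrodt, F. Grunewald and J. Mennicke, Groups acting on
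hyperbolic space, Springer, 1998.
\bibitem{Fried} D. Fried, Analytic torsion and closed geodesics on hyperbolic
manifolds, Invent. Math. 84 (1986), 523--540.
\bibitem{GP} Y. Gon and J. Park, The zeta functions of Ruelle and Selberg for
hyperbolic manifolds with cusps, Math. Ann. 346 (2010), 719--767. Announced in
Proc. Japan Acad. Ser. A 84 (2008), 1--4.
\bibitem{LP} P. Lax and R. Phillips, Scattering theory for automorphic functions,
Ann. of Math. Studies 87, Princeton, 1976.
\bibitem{Muller} W. M\"uller, A Selberg trace formula for non-unitary twists, Int.
Math. Res. Not. (2011), 2068--2109.
\bibitem{Park} J. Park, Analytic torsion and Ruelle zeta functions for hyperbolic
manifolds with cusps, J. Funct. Anal. 257 (2009), 1713--1758. Announced in Proc.
Japan Acad. Ser. A 83 (2007), 141--143.
\bibitem{Pfaff} J. Pfaff, Selberg zeta functions on odd-dimensional hyperbolic
manifolds of finite volume, arXiv:1205.1754.
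\bibitem{Su1} K. Sugiyama, An analog of the Iwasawa conjecture for a compact
hyperbolic threefold, arXiv:math/0606010.
\bibitem{Su2} K. Sugiyama, An analog of the Iwasawa conjecture for a complete
hyperbolic threefold of finite volume, arXiv:0708.3122.
\bibitem{Su3} K. Sugiyama, The Taylor expansion of Ruelle L-function at the origin
and the Borel regulator, arXiv:0804.2715.
\end{thebibliography}

\end{document}
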